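\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ex}{\textup{ex}}
\newcommand{\PG}{\textup{PG}}
\newcommand{\Tr}{\textup{Tr}}

\title{The constant in the Zarankiewicz problem for $K_{3,t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $z(m,n,3,t)$ be the largest number of 1's in an $m \times n$ 0-1 matrix in which any three rows have fewer than $t$ common 1's. The K\H{o}v\'{a}ri-S\'{o}s-Tur\'{a}n Theorem gives $z(m,n,3,t) \leq (t-1)^{1/3} m n^{2/3} + 2n$. The construction of Alon, R\'{o}nyai, and Szab\'{o} falls short of this bound by a factor of $2^{1/3}$. We prove that for large $t$, the upper bound has the correct constant as soon as $m$ is a small fraction of $n$: for every $\epsilon > 0$ there are $c>0$ and $t_0$ such that
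\[
z(m,n,3,t) \geq (1 - \epsilon) t^{1/3} m n^{2/3}
\]
whenever $t_0 \leq t \leq n$ and $m \leq cn$. The proof uses a family of elliptic quadrics in $\PG(3,q)$, $q$ even, whose size does not depend on $q$ and which meets every line in nearly the same total number of points. We also show that the maximum number of edges in a 3-partite $K_{3,3}$-free graph on $n$ vertices is $\frac{1}{2} \left( \frac{2}{3} \right)^{2/3} n^{5/3} + o(n^{5/3})$, which matches an upper bound of Tait and Timmons.
\end{abstract}

\section{Introduction}

A graph is \emph{$F$-free} if none of its subgraphs is a copy of $F$, and $\ex(n,F)$ denotes the largest number of edges in an $F$-free graph on $n$ vertices. The matrix form of this problem for $F = K_{s,t}$ is due to Zarankiewicz. It asks for $z(m,n,s,t)$, the largest number of 1's in a 0-1 matrix with $m$ rows and $n$ columns in which no $s$ rows and $t$ columns form an all 1's submatrix. K\H{o}v\'{a}ri, S\'{o}s, and Tur\'{a}n \cite{KST} proved in 1954 that
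\begin{equation}\label{kst}
z(m,n,s,t) \leq (t-1)^{1/s} m n^{1 - 1/s} + (s-1)n.
\end{equation}
For $s = 2$ and $m \leq n$, the constant $(t-1)^{1/2}$ is correct for every $t$, by constructions of M\"{o}rs \cite{mors} and F\"{u}redi \cite{F3}.

For $s = 3$ the order of magnitude has been known since the work of Brown \cite{brown} in 1966, but the constant has not. F\"{u}redi \cite{furedi z} improved (\ref{kst}), and in the form given by Nikiforov \cite{nikiforov} his bound reads
\begin{equation}\label{furedi bound}
z(m,n,3,t) \leq (t-2)^{1/3} m n^{2/3} + 2 n^{4/3} + m
\end{equation}
for $t \geq 3$. Brown's graphs show that the constant in (\ref{furedi bound}) is correct when $t = 3$. For $t \geq 4$ the asymptotics are open, as was pointed out by Allen, Keevash, Sudakov, and Verstra\"{e}te \cite{aksv}. Alon, R\'{o}nyai, and Szab\'{o} \cite{ARS} took quotients of the projective norm graphs, and these give
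\begin{equation}\label{ars bound}
z(m,n,3,t) \geq (1 - o(1)) \left( \frac{t-1}{2} \right)^{1/3} m n^{2/3}
\end{equation}
for $m \leq n$ and fixed $t$ of the form $2r^2+1$. Mont\'{a}gh obtained a slight improvement from quotients of Brown's graphs; see Section 3.7 of the survey by F\"{u}redi and Simonovits \cite{FS}. A construction for $K_{3,5}$ was given recently in \cite{k35}, and Conlon \cite{conlon} studied the order of magnitude when $m$ and $n$ are far apart.

The factor $2^{1/3}$ between (\ref{kst}) and (\ref{ars bound}) is easy to remove in two situations. If $t$ is much larger than $\log n$, a random matrix suffices. If $m$ is at most about $(n/t)^{2/3}$, one can use the incidence matrix of the points of $\F_q^2$ and the graphs of the polynomials of degree at most 2, with each column repeated $t-1$ times. As far as we know, the gap has remained for bounded $t$ whenever $m$ is much larger than $n^{2/3}$. Our main result closes it, for large $t$, for all $m$ up to a constant multiple of $n$.

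\begin{theorem}\label{main theorem}
Let $0 < \epsilon < 1$. If $m$, $n$, and $t$ are positive integers with $(9/\epsilon)^{12} \leq t \leq n$ and $m \leq (\epsilon/6)^{10} n$, then
\[
z(m,n,3,t) \geq (1 - \epsilon) t^{1/3} m n^{2/3}.
\]
\end{theorem}

The lower bound on $t$ does not involve $n$, and there is no arithmetic condition on $n$ or $t$. Combining Theorem \ref{main theorem} with (\ref{kst}) gives an asymptotic formula in which $t$ may grow arbitrarily slowly.

\begin{corollary}\label{main corollary}
If $t \leq n$, $t \to \infty$, $m/n \to 0$, and $m / (n/t)^{1/3} \to \infty$, then
\[
z(m,n,3,t) = (1 + o(1)) t^{1/3} m n^{2/3}.
\]
\end{corollary}

Some lower bound on $m$ is needed here, since a matrix with two 1's in each column is always allowed. The condition $m/n \to 0$ is a limitation of our proof, and we leave the square case open.

\begin{problem}\label{square problem}
Is it true that
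\[
\lim_{t \to \infty} \liminf_{n \to \infty} \frac{ z(n,n,3,t) }{ t^{1/3} n^{5/3} } = 1 ?
\]
\end{problem}

The loss in (\ref{ars bound}) has a simple source. In the construction of \cite{ARS}, the common neighbors of three vertices are found by solving $r^2$ quadratic equations. A quadratic equation has one solution on average, but one must allow for every equation having two. We avoid this by finding a family of quadratic equations for which the total number of solutions is close to the average for \emph{every} triple of rows. In geometric terms, we prove the following.

\begin{theorem}\label{quadrics theorem}
Let $k \geq 2$ be a power of 2, let $q = k^e$ with $e$ odd, and let $\lambda = \frac{1}{2}(k^4 - k^2)$. There are elliptic quadrics $O_1, \dots , O_{\lambda}$ in $\PG(3,q)$, each having $q^2+1$ points with no three collinear, such that every line $\ell$ satisfies
\[
\lambda - k^3 \leq \sum_{i=1}^{\lambda} | \ell \cap O_i | \leq \lambda + k^3.
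\]
\end{theorem}

Theorem \ref{quadrics theorem} is inspired by the maximal arcs of Denniston \cite{denniston} and Mathon \cite{mathon}. These are unions of conics with a common nucleus in a plane of even order, and a trace condition controls their intersections with lines. Our quadrics share a symplectic polarity, and a character sum over the subfield $\F_k$ takes the place of the trace condition.

Our last result concerns graphs of bounded chromatic number. Let $\ex_{\chi \leq 3}(n,F)$ be the largest number of edges in a 3-partite $F$-free graph on $n$ vertices. Tait and Timmons \cite{TT} found the asymptotics of $\ex_{\chi \leq 3}(n,K_{2,t})$ for odd $t$. Lv, Lu, and Fang \cite{LLF} settled $t = 2$, and Luo \cite{luo} settled the remaining even $t$. For $K_{3,3}$, Tait and Timmons showed that the coefficient of $n^{5/3}$ lies between $\frac{1}{3}$ and $\frac{1}{2} ( \frac{2}{3} )^{2/3}$. Further multipartite constructions were given by Zhang and Ge \cite{ZG}. We prove that the upper bound is the truth.

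\begin{theorem}\label{3 partite theorem}
As $n \to \infty$,
\[
\ex_{\chi \leq 3}(n , K_{3,3}) = \frac{1}{2} \left( \frac{2}{3} \right)^{2/3} n^{5/3} + o(n^{5/3}).
\]
\end{theorem}

Section \ref{section quadrics} contains the proof of Theorem \ref{quadrics theorem}, from which we deduce Theorem \ref{main theorem} in Section \ref{section main}. Theorem \ref{3 partite theorem} is proved in Section \ref{section 3 partite}, independently of the rest. In Section \ref{conclusion} we record two more consequences of Theorem \ref{quadrics theorem} and return to Problem \ref{square problem}.

\section{Proof of Theorem \ref{quadrics theorem}}\label{section quadrics}

Let $k$, $q = k^e$, and $\lambda$ be as in Theorem \ref{quadrics theorem}. Write $\Tr : \F_q \to \F_2$ and $T : \F_q \to \F_k$ for the trace maps, and let
\[
\psi(x) = (-1)^{\Tr(x)}.
\]
This is a nontrivial additive character of $\F_q$, and $\psi(x^2) = \psi(x)$ for all $x$. The map $T$ is $\F_k$-linear, and $T(1) = 1$ because $e$ is odd. Hence $T(T(x)) = T(x)$. Since $\Tr$ factors through $T$, it follows that
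\begin{equation}\label{psi T}
\psi(x) = \psi(T(x)) \quad \mbox{for all $x \in \F_q$.}
\end{equation}
In particular, the restriction of $\psi$ to $\F_k$ is nontrivial.

Let $V = \F_q^4$. The points and lines of $\PG(3,q)$ are the subspaces of $V$ of dimension 1 and 2. For $a \in \F_k^4$, define the quadratic form
\[
Q_a(v) = v_1 v_2 + v_3 v_4 + (a \cdot v)^2
\]
on $V$, where $a \cdot v = \sum_i a_i v_i$. Let $O_a$ be the set of points on which $Q_a$ vanishes. As the characteristic is 2, all of these forms have the same polarization:
\[
Q_a(u+v) = Q_a(u) + Q_a(v) + \langle u , v \rangle, \qquad
\langle u , v \rangle = u_1 v_2 + u_2 v_1 + u_3 v_4 + u_4 v_3 .
\]
The form $\langle \cdot , \cdot \rangle$ is alternating and nondegenerate. A line is \emph{isotropic} if this form vanishes on it, and is \emph{hyperbolic} otherwise. A hyperbolic line $\ell$ has a basis $u,v$ with $\langle u , v \rangle = 1$. Its orthogonal complement $\ell^{\perp}$ is also hyperbolic, and $V = \ell \oplus \ell^{\perp}$. For a hyperbolic line $\ell$, let
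\[
\chi_a(\ell) = \frac{1}{q} \sum_{w \in \ell} \psi( Q_a(w) ).
\]

The first lemma collects standard facts about quadrics in characteristic 2. Part (ii) is the additivity of the Arf invariant. We include the short proofs.

\begin{lemma}\label{standard lemma}
Let $a \in \F_k^4$, and let $\ell$ be a hyperbolic line with a basis $u,v$ such that $\langle u , v \rangle = 1$.
\begin{enumerate}
\item[\textup{(i)}] $\chi_a(\ell) = \psi( Q_a(u) Q_a(v) )$ and $| \ell \cap O_a | = 1 + \chi_a(\ell)$.
\item[\textup{(ii)}] $\chi_a(\ell) \chi_a(\ell^{\perp}) = \psi( a_1 a_2 + a_3 a_4 )$.
\item[\textup{(iii)}] If $\psi( a_1 a_2 + a_3 a_4 ) = -1$, then $|O_a| = q^2 + 1$, and every isotropic line contains exactly one point of $O_a$. In particular, no three points of $O_a$ are collinear.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w \in V$, the sum of $\psi(Q_a(xw)) = \psi(x^2 Q_a(w))$ over $x \in \F_q^*$ is $q - 1$ if $Q_a(w) = 0$, and is $-1$ otherwise. Thus, if a subspace $W$ contains $\nu$ points, of which $\zeta$ are in $O_a$, then
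\begin{equation}\label{point count}
\sum_{w \in W} \psi( Q_a(w) ) = 1 + q \zeta - \nu .
\end{equation}

(i) Write $Q_a(u) = \gamma^2$. Then
\[
\sum_{x,y \in \F_q} \psi( Q_a(xu + yv) ) = \sum_{y \in \F_q} \psi( y^2 Q_a(v) ) \sum_{x \in \F_q} \psi( (\gamma + y) x ) = q \psi( \gamma^2 Q_a(v) ).
\]
This is the first claim. The second follows from (\ref{point count}) with $\nu = q+1$.

(ii) We have $Q_a(w + w') = Q_a(w) + Q_a(w')$ for $w \in \ell$ and $w' \in \ell^{\perp}$, so
\begin{equation}\label{whole space}
\sum_{w \in V} \psi( Q_a(w) ) = q^2 \chi_a(\ell) \chi_a(\ell^{\perp}).
\end{equation}
The left side does not depend on $\ell$. When $\ell$ is spanned by the first two standard basis vectors, (i) shows that the right side is $q^2 \psi(a_1^2 a_2^2) \psi(a_3^2 a_4^2) = q^2 \psi( a_1 a_2 + a_3 a_4 )$.

(iii) Now the sum in (\ref{whole space}) is $-q^2$, and (\ref{point count}) with $\nu = q^3 + q^2 + q + 1$ gives $|O_a| = q^2+1$. On an isotropic line $W$, the form $Q_a$ is the square of a linear form. It therefore vanishes at exactly one point of $W$ or on all of $W$. In the second case,
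\[
\sum_{w \in W} \psi( Q_a( z + w ) ) = \psi( Q_a(z) ) \sum_{w \in W} \psi( \langle z , w \rangle ) = 0
\]
for every $z$ outside $W^{\perp} = W$. The sum in (\ref{whole space}) would then be $+q^2$, a contradiction. Hyperbolic lines contain at most two points of $O_a$ by (i).
\end{proof}

The next lemma is the key step. It gives cancellation for every hyperbolic line, although the number of terms does not grow with $q$.

\begin{lemma}\label{key lemma}
For every hyperbolic line $\ell$,
\[
\Big| \sum_{a \in \F_k^4} \chi_a(\ell) \Big| \leq k^3 .
\]
\end{lemma}

\begin{proof}
Choose a basis $u,v$ of $\ell$ with $\langle u , v \rangle = 1$, and write $Q_0(u) = \alpha^2$ and $Q_0(v) = \beta^2$. Let
\[
f(a) = ( \alpha + a \cdot u )( \beta + a \cdot v ).
\]
Then $Q_a(u) Q_a(v) = f(a)^2$, so $\chi_a(\ell) = \psi(f(a))$ by Lemma \ref{standard lemma}(i). For $a,b \in \F_k^4$, expanding gives
\begin{equation}\label{difference}
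f(a+b) + f(a) = f(b) + f(0) + \sum_{i,j} a_i b_j ( u_i v_j + u_j v_i ).
\end{equation}
Let $M$ be the $4 \times 4$ matrix over $\F_k$ with entries
\[
M_{ij} = T( u_i v_j + u_j v_i ).
\]
It is symmetric with zero diagonal, and
\[
M_{12} + M_{34} = T( \langle u , v \rangle ) = T(1) = 1 .
\]
One of $M_{12}$ and $M_{34}$ is thus nonzero. The corresponding $2 \times 2$ principal submatrix is nonsingular, so at most $k^2$ vectors $b \in \F_k^4$ satisfy $Mb = 0$. By (\ref{psi T}), (\ref{difference}), and the $\F_k$-linearity of $T$,
\begin{eqnarray*}
\Big( \sum_{a \in \F_k^4} \psi(f(a)) \Big)^2
& = & \sum_{a,b \in \F_k^4} \psi( f(a+b) + f(a) ) \\
& = & \sum_{b \in \F_k^4} \psi( f(b) + f(0) ) \sum_{a \in \F_k^4} \psi( a \cdot Mb ).
\end{eqnarray*}
Since $\psi$ is nontrivial on $\F_k$, the inner sum is $k^4$ if $Mb = 0$ and is 0 otherwise. The whole expression is therefore at most $k^6$.
\end{proof}

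\begin{proof}[Proof of Theorem \ref{quadrics theorem}]
Let
\[
E = \{ a \in \F_k^4 : \psi( a_1 a_2 + a_3 a_4 ) = -1 \}.
\]
The sum of $\psi( a_1 a_2 + a_3 a_4 )$ over $\F_k^4$ is $k^2$, so $|E| = \frac{1}{2} (k^4 - k^2) = \lambda$. We take the quadrics $O_a$ with $a \in E$. By Lemma \ref{standard lemma}(iii), each has $q^2+1$ points with no three collinear, and $\sum_{a \in E} | \ell \cap O_a | = \lambda$ when $\ell$ is isotropic. When $\ell$ is hyperbolic, parts (i) and (ii) give
\begin{eqnarray*}
\sum_{a \in E} | \ell \cap O_a | - \lambda
& = & \sum_{a \in \F_k^4} \frac{ 1 - \chi_a(\ell) \chi_a(\ell^{\perp}) }{2} \, \chi_a(\ell) \\
& = & \frac{1}{2} \sum_{a \in \F_k^4} \chi_a(\ell) - \frac{1}{2} \sum_{a \in \F_k^4} \chi_a(\ell^{\perp}).
\end{eqnarray*}
By Lemma \ref{key lemma}, applied to $\ell$ and to $\ell^{\perp}$, this has absolute value at most $k^3$.
\end{proof}

\section{Proof of Theorem \ref{main theorem}}\label{section main}

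We first turn a collection of points with few on each line into a matrix. Joining two point sets by a bilinear equation is a familiar source of $K_{s,t}$-free graphs; see, for instance, Ball and Pepe \cite{BP}. Passing to a quotient group in order to increase $t$ is the idea used in \cite{F3} and \cite{ARS}. The parameters $g$ and $w$ below let us reach every $n$ while using only fields of characteristic 2.

The \emph{density} of a 0-1 matrix is the proportion of its entries that equal 1. Elements of a multiset are counted with multiplicity.

\begin{lemma}\label{matrix lemma}
Let $b \leq N \leq q$ be powers of 2 with $q \geq 2$, and let $g$ and $w$ be positive integers with $g \leq b$. Let $P$ be a nonempty multiset of points in $\F_q^3$ with at most $d$ points on each line. There is a 0-1 matrix with $q^2 N / b$ rows, $w |P| N$ columns, and density $g/N$, in which any three rows have at most
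\[
w g^3 \left( \frac{q}{N} \right)^2 d
\]
common 1's.
\end{lemma}

\begin{proof}
Let $h(x,y)$ be an irreducible binary quadratic form over $\F_q$, and let
\[
U = \{ (x,y,h(x,y)) : x,y \in \F_q \}.
\]
A line with direction $(0,0,1)$ meets $U$ once. Along any other line, the equation of $U$ is a quadratic with nonzero leading coefficient. Thus no three points of $U$ are collinear.

Let $\Gamma$ be an elementary abelian 2-group of order $N$, and let $\pi : \F_q \to \Gamma$ be a surjective additive homomorphism. Choose a subgroup $\Gamma_0$ of $\Gamma$ of order $b$, a set $S \subseteq \Gamma_0$ of size $g$, and a set $R$ of coset representatives for $\Gamma_0$ in $\Gamma$. Index the rows by $U \times R$ and the columns by $P \times \Gamma \times \{1, \dots , w \}$. Put a 1 in row $(u,r)$ and column $(p,c,j)$ if and only if
\[
\pi( u \cdot p ) + r + c \in S .
\]
Given $u$, $r$, $p$, and $j$, exactly $g$ of the $N$ values of $c$ satisfy this condition, so the density is $g/N$.

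Let $(u_i , r_i)$, $1 \leq i \leq 3$, be distinct rows, and suppose they all have a 1 in column $(p,c,j)$. Then
\begin{equation}\label{three rows}
\pi( u_i \cdot p ) + r_i + c = s_i \qquad (1 \leq i \leq 3)
\end{equation}
for some $(s_1 , s_2 , s_3) \in S^3$. If $u_i = u_l$, then $r_i - r_l = s_i - s_l \in \Gamma_0$, which forces $r_i = r_l$ and hence $i = l$. So $u_1, u_2, u_3$ are distinct points of $U$, and $u_2 - u_1$ and $u_3 - u_1$ are linearly independent.

Fix one of the $g^3$ triples $(s_1 , s_2 , s_3)$. Subtracting the equations in (\ref{three rows}) determines $\pi( (u_2 - u_1) \cdot p )$ and $\pi( (u_3 - u_1) \cdot p )$. This leaves $(q/N)^2$ possibilities for the pair
\[
\big( (u_2 - u_1) \cdot p , \; (u_3 - u_1) \cdot p \big).
\]
Each of them confines $p$ to a line, and so allows at most $d$ choices of $p \in P$. The first equation in (\ref{three rows}) then determines $c$, and there are $w$ choices for $j$.
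\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Let $k$ be the power of 2 with $3/\epsilon \leq k < 6/\epsilon$. The hypotheses give
\[
k \geq 4, \qquad 32 k^{12} \leq t \leq n, \qquad m \leq n / k^{10}.
\]
Let $\lambda = \frac{1}{2} (k^4 - k^2)$ and $d = \lambda + k^3$. Note that $\lambda \leq k^4 / 2$ and $d \leq (1 + 3/k) \lambda$.

We begin by choosing the density. Let
\[
\theta = \left( 1 - \frac{2}{k} \right) \left( \frac{t}{n} \right)^{1/3},
\]
let $N$ be the power of 2 with $k < \theta N \leq 2k$, and let $g = \lfloor \theta N \rfloor$ and $b = 2k$. Then $g \leq b$, and $b \leq N$ because $\theta < 1$. Also
\begin{equation}\label{density}
\left( 1 - \frac{1}{k} \right) \theta \leq \frac{g}{N} \leq \theta .
\end{equation}
From $k \geq 4$ we get $N^3 \leq (2k / \theta)^3 \leq 64 k^3 n / t \leq 2n / k^9$, and therefore
\begin{equation}\label{N bound}
\frac{n}{\lambda N} \geq k^5 N^2 .
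\end{equation}

Next we choose the field. Let $e$ be the largest odd positive integer such that $q = k^e$ satisfies
\[
\mu := \frac{n}{\lambda q^2 N} \geq k .
\]
Such an $e$ exists, since $e = 1$ qualifies by (\ref{N bound}). Maximality gives $\mu < k^5$, and then (\ref{N bound}) gives $q > N$.

Take the quadrics of Theorem \ref{quadrics theorem}, delete one plane from $\PG(3,q)$, and identify what remains with $\F_q^3$. Let $P$ be the multiset union of what remains of the quadrics. Every line contains at most $d$ points of $P$. A set with no three collinear points meets a plane in at most $q + 2$ points. Since $q > N \geq 2k$,
\[
|P| \geq \lambda ( q^2 - q - 1 ) \geq \left( 1 - \frac{1}{k} \right) \lambda q^2 .
\]
Let $w = \lceil n / ( |P| N ) \rceil$. Using $\mu \geq k$,
\[
w \leq \frac{\mu}{1 - 1/k} + 1 \leq \left( 1 + \frac{3}{k} \right) \mu .
\]

Now apply Lemma \ref{matrix lemma}. The matrix has $w |P| N \geq n$ columns, and its number of rows is
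\[
\frac{q^2 N}{2k} = \frac{n}{2 k \lambda \mu} > \frac{n}{k^{10}} \geq m .
\]
By (\ref{density}), the number of common 1's of any three rows is at most
\[
w g^3 \frac{q^2}{N^2} d
\leq \left( 1 + \frac{3}{k} \right)^2 n \left( \frac{g}{N} \right)^3
\leq \left( 1 + \frac{3}{k} \right)^2 \left( 1 - \frac{2}{k} \right)^3 t < t ,
\]
where the last step uses $1 + x < \exp(x)$ for $x \neq 0$.

Keep the $n$ columns with the most 1's, and in the resulting matrix keep the $m$ rows with the most 1's. Neither step lowers the density. By (\ref{density}),
\[
z(m,n,3,t) \geq \frac{g}{N} mn \geq \left( 1 - \frac{3}{k} \right) t^{1/3} m n^{2/3} \geq (1 - \epsilon) t^{1/3} m n^{2/3} .
\]
\end{proof}

\section{Proof of Theorem \ref{3 partite theorem}}\label{section 3 partite}

For $x \in \F_p^3$, write $\| x \| = x_1^2 + x_2^2 + x_3^2$. We will use Brown's construction.

\begin{theorem}[Brown \cite{brown}]\label{brown theorem}
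If $p \equiv 3 \pmod{4}$ is prime, then the graph on $\F_p^3$ in which $x$ and $y$ are adjacent when $\| x - y \| = 1$ is $K_{3,3}$-free.
\end{theorem}

Each of our three parts will be half of $\F_p^3$, arranged so that from the point of view of any one part, the other two are disjoint halves. A similar halving is used for $K_{2,t}$ in \cite{LLF, luo}.

\bigskip

\begin{proof}[Proof of Theorem \ref{3 partite theorem}]
The upper bound is due to Tait and Timmons \cite{TT}. It can also be read off from (\ref{furedi bound}). If $G$ is $K_{3,3}$-free with parts of sizes $n_1, n_2, n_3$, apply (\ref{furedi bound}) to the edges between each part and the union of the other two. As $x(1-x)^{2/3}$ is concave on $[0,1]$,
\[
2 e(G) \leq \sum_{i=1}^3 n_i (n - n_i)^{2/3} + O(n^{4/3}) \leq \left( \frac{2}{3} \right)^{2/3} n^{5/3} + O(n^{4/3}).
\]

For the lower bound, let $p = 4j + 3$ be a large prime, let $I = \{1, 2, \dots , 2j \} \subset \F_p$, and let $\tau = (j,0,0)$. For $i \in \mathbb{Z}_3$, let $V_i$ be a copy of $I \times \F_p^2$. Define $G$ by joining $x \in V_i$ to $y \in V_{i+1}$ whenever
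\[
\| x - y - \tau \| = 1 .
\]

Suppose $G$ contains a $K_{3,3}$. No part of $G$ meets both of its sides, and there are only three parts, so one side lies inside a single part $V_i$. Define $\phi : V_{i+1} \cup V_{i-1} \to \F_p^3$ by $\phi(y) = y + \tau$ on $V_{i+1}$ and $\phi(y) = y - \tau$ on $V_{i-1}$. The sets
\[
I + j = \{ j+1, \dots , 3j \} \quad \mbox{and} \quad I - j = \{ 1 - j , \dots , j \}
\]
are disjoint in $\F_p$, so $\phi$ is injective. Since $\| -x \| = \| x \|$, a vertex $x \in V_i$ is adjacent to $y \in V_{i+1} \cup V_{i-1}$ if and only if $\| x - \phi(y) \| = 1$. We obtain two sets of three points in $\F_p^3$ such that $\| x - x' \| = 1$ for every $x$ in the first and $x'$ in the second. The two sets are disjoint because $\| 0 \| \neq 1$, and this contradicts Theorem \ref{brown theorem}.

It remains to count. For $c \neq 0$, the equation $X^2 + Y^2 = c$ has $p+1$ solutions over $\F_p$, as $p \equiv 3 \pmod{4}$. Given $x \in V_i$, at least $2j - 2$ elements $y_1 \in I$ satisfy $(x_1 - y_1 - j)^2 \neq 1$. Hence $x$ has at least $(2j-2)(p+1)$ neighbors in $V_{i+1}$. The graph $G$ has $6 j p^2 \leq \frac{3}{2} p^3$ vertices, and
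\[
e(G) \geq 6 j p^2 (2j - 2)(p+1) = \left( \frac{3}{4} - o(1) \right) p^5 .
\]
Given $n$, let $p$ be the largest prime with $p \equiv 3 \pmod{4}$ and $\frac{3}{2} p^3 \leq n$, and add isolated vertices. The Prime Number Theorem for arithmetic progressions gives $p = (1 - o(1)) (2n/3)^{1/3}$. Since $\frac{3}{4} ( \frac{2}{3} )^{5/3} = \frac{1}{2} ( \frac{2}{3} )^{2/3}$, the theorem follows.
\end{proof}

\section{Concluding Remarks}\label{conclusion}

We have not optimized the exponents in Theorem \ref{main theorem}, and for special values of $n$ and $t$ the error is much smaller. Fix $k$, let $\lambda = \frac{1}{2}(k^4 - k^2)$, and let $t = \lambda + k^3 + 1$. Apply Lemma \ref{matrix lemma} to the multiset $P$ of Section \ref{section main} with $N = q$ and $b = g = w = 1$. As $q \to \infty$ through odd powers of $k$, we get matrices with $m = q^3$ and $n = (\lambda + o(1)) q^3$ which show that
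\[
z(m,n,3,t) \geq ( \lambda^{1/3} - o(1) ) m n^{2/3} .
\]
Here $\lambda = t - O(t^{3/4})$, to be compared with $t - 2$ in (\ref{furedi bound}). For example, $k = 4$ gives $t = 185$ and $\lambda = 120$, whereas $\frac{t-1}{2} = 92$.

Theorem \ref{quadrics theorem} also has a consequence in finite geometry. By considering the lines through one of its points, a set in $\PG(3,q)$ with at most $d$ points on each line has size at most $(d-1)(q^2+q+1) + 1$. Two of our quadrics $O_a$ and $O_{a'}$ can meet only in the plane $(a + a') \cdot v = 0$, and so share at most $q+2$ points. With $d = \lambda + k^3$, their union is therefore a set of
\[
( d - O(d^{3/4}) ) q^2 - O(d^2 q)
\]
points with at most $d$ on each line. Thus the leading coefficient of the counting bound is nearly attained for these $d$ and $q$.

Finally, we indicate what stops the argument short of Problem \ref{square problem}. In Lemma \ref{matrix lemma}, the set $U$ that indexes the rows has no three collinear points, so it can have only about $q^2$ elements. The multiset $P$ that indexes the columns has about $\lambda q^2$ elements, and $\lambda$ must be large for Theorem \ref{quadrics theorem} to give a small relative error. The construction also gives no control on the common 1's of three \emph{columns}, so it yields no new lower bound on $\ex(n,K_{3,t})$.

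\end{document}
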